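\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Riemannian Manifolds with a Biharmonic Newtonian Kernel Are Flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r$ denote the distance from a point of a Riemannian manifold of dimension $n\geq 3$. It is classical that if the Newtonian kernel $r^{2-n}$ is harmonic around every point, then the manifold is flat. In 1986, R.~Caddeo and L.~Vanhecke asked whether it is enough to assume that $r^{2-n}$ is biharmonic. We prove that it is, in every dimension and without any completeness assumption. We also show that a manifold is locally harmonic if and only if it has two radial biharmonic functions that are independent modulo constants. In odd dimensions, a single such function with the singularity of the Newtonian kernel suffices.
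\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold is locally harmonic if around each of its points $p$, the Laplace equation has a non-constant solution depending only on the distance $r=r_p$ from $p$. This notion goes back to E.~T.~Copson and H.~S.~Ruse \cite{CR}. Flat spaces and symmetric spaces of rank one are locally harmonic. Z.~I.~Szab\'o \cite{Szabo} proved that there are no further compact simply connected examples, and X.~Wan \cite{Wan} recently completed the proof that all closed examples are locally symmetric. Non-compact examples that are not symmetric were found by E.~Damek and F.~Ricci \cite{DR}. One of the oldest rigidity results of the subject concerns the case when the radial solution is the same as in the Euclidean space: if $\Delta r^{2-n}=0$ around every point of an $n$-dimensional Riemannian manifold, $n\geq3$, then the manifold is flat, see \cite{RWW}.

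The analogous problems for the operator $\Delta^2$ were taken up in the 1980s. Here flatness cannot always be expected, since $r$ itself is biharmonic on every $3$-dimensional space of constant curvature, see R.~Caddeo \cite{Caddeo}. R.~Schimming \cite{Schimming} studied manifolds on which a power or the logarithm of $r$ is annihilated by a power of $\Delta$, and proved flatness in many cases. R.~Caddeo and L.~Vanhecke devoted the paper \cite{CV} to the following question, which is also its title.

\begin{question}\label{Q:1}
Does the equation $\Delta^2r^{2-n}=0$ imply that the manifold is flat?
\end{question}

As far as we know, no complete answer has been given. The usual tool for such problems is the Taylor expansion of the volume density, as developed by A.~Gray and L.~Vanhecke \cite{GV}. For the exponent $2-n$, the first terms of the expansion show that the metric is Einstein, but the Einstein constant drops out of the leading equation. In dimension $4$, there is a second degeneracy: the terms up to order four do not exclude any self-dual Ricci-flat metric.

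R.~Schimming and J.~Kowolik \cite{SK} considered, more generally, manifolds having an arbitrary non-constant radial polyharmonic function, and extended some theorems on harmonic manifolds to them. For $\Delta^2$, this leads to a second question.

\begin{question}\label{Q:2}
Which radial biharmonic functions force a manifold to be locally harmonic?
\end{question}

Our main result answers Question \ref{Q:1}.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth Riemannian manifold of dimension $n\geq 3$. Suppose that for every $p\in M$, the equation $\Delta^2r_p^{2-n}=0$ holds in a punctured neighborhood of $p$. Then $M$ is flat.
\end{theorem}

Section \ref{sec:density} contains the facts we need about the volume density. They are known, the most important one being a theorem of Y.~Nikolayevsky \cite{Nik}, by which the density of a harmonic manifold is an exponential polynomial.

Section \ref{sec:radial} deals with Question \ref{Q:2}. We prove in Theorem \ref{thm:harmonic} that two radial biharmonic functions, independent modulo constants, always force harmonicity. One function is not enough in general, but in odd dimensions it is enough if it has the singularity of $r^{2-n}$.

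The proof of Theorem \ref{thm:main} then splits into three cases. In odd dimensions, treated in Section \ref{sec:odd}, we continue the density to complex radii and show that the equation allows it no zeros there. In Section \ref{sec:even}, we find an obstruction of order $n$ in even dimensions. It makes the metric Ricci-flat, and flat if $n\geq6$. Sections \ref{sec:halfflat} and \ref{sec:four} settle dimension $4$, where the terms of order six and eight are needed. As a consequence, Section \ref{sec:powers} lists all manifolds on which a power of the distance other than $r^0$ and $r^2$ is biharmonic.

\section{The volume density\label{sec:density}}

Throughout the paper, $M$ is a connected smooth Riemannian manifold of dimension $n\geq3$, with unit tangent bundle $SM$ and Laplacian $\Delta=\tr\nabla^2$. We use the convention $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. The mean value of a function on a unit sphere $S_pM$ is denoted by $\av$, and the Laplacian of this sphere by $\Delta_S$.

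For $v\in S_pM$, let $R(t)\sim\sum_jR_jt^j$ be the matrix of the Jacobi operator $R(\,\cdot\,,\gamma')\gamma'$ in a parallel orthonormal frame of the normal bundle of the geodesic $\gamma(t)=\exp_p(tv)$. Let $A$ solve $A''+RA=0$ with $A(0)=0$ and $A'(0)=\Id$, and set
\[
\theta_v(r)=\det A(r)=r^{n-1}\Theta_v(r),\qquad \phi=r\,\partial_r\log\Theta_v .
\]
Both $\Theta_v(r)$ and $\phi$ are smooth functions of the point $\exp_p(rv)$, also at $p$. Thus,
\[
\phi\sim\sum_{m\geq2}\phi_m(v)r^m,
\]
where the restriction of $\phi_m\colon SM\to\mathbb R$ to $S_pM$ is given by a homogeneous polynomial of degree $m$. For a function $F$ of the distance, we have
\begin{equation}\label{eq:radial}
\Delta F=F''+HF',\qquad\text{where }H=\Delta r=\frac{\theta_v'}{\theta_v}=\frac{n-1+\phi}{r}.
\end{equation}

The matrix $B=A'A^{-1}-\Id/r\sim\sum_{j\geq1}B_jr^j$ satisfies $B'+2B/r+B^2+R=0$ and $\phi=r\tr B$. Hence
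\[
\phi_m=\tr B_{m-1},\qquad (j+2)B_j=-R_{j-1}-\sum_{a+b=j-1}B_aB_b .
\]
The first terms of this recursion are
\begin{gather*}
B_1=-\tfrac13R_0,\qquad B_2=-\tfrac14R_1,\qquad B_3=-\tfrac15\big(R_2+\tfrac19R_0^2\big),\qquad
B_4=-\tfrac16\big(R_3+\tfrac1{12}(R_0R_1+R_1R_0)\big),\\
B_5=-\tfrac17\big(R_4+\tfrac1{15}(R_0R_2+R_2R_0)+\tfrac1{16}R_1^2+\tfrac2{135}R_0^3\big).
\end{gather*}
In particular, $\phi_2(v)=-\frac13\Ric(v,v)$. If $M$ is Ricci-flat, then all the $R_j$ are trace-free. In that case, $\phi_2=\phi_3=0$ and $-9\phi_8=\tr(2B_1B_5+2B_2B_4+B_3^2)$, and we obtain
\begin{align}
-45\phi_4&=\tr R_0^2,\label{eq:phi4}\\
-7\phi_6&=\tr\big(\tfrac2{15}R_0R_2+\tfrac1{16}R_1^2+\tfrac2{135}R_0^3\big),\label{eq:phi6}\\
-9\phi_8&=\tr\big(\tfrac2{21}R_0R_4+\tfrac1{12}R_1R_3+\tfrac1{25}R_2^2+\tfrac{34}{1575}R_0^2R_2+\tfrac5{252}R_0R_1^2+\tfrac1{525}R_0^4\big).\label{eq:phi8}
\end{align}
As $R_0$ is a real symmetric matrix, \eqref{eq:phi4} gives the following criterion.

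\begin{lemma}\label{lem:flat}
If $\phi_2$ and $\phi_4$ vanish identically, then $M$ is flat.\qed
\end{lemma}

The next statement is the local form of Nikolayevsky's theorem. We recall the argument to make it clear that completeness plays no role.

\begin{proposition}[{\cite[Theorem 2]{Nik}}]\label{prop:entire}
Suppose that every $\phi_m$ is constant on $SM$. Then $M$ is locally harmonic, and there is an even entire function $\Theta$ of exponential type such that $\Theta_v(r)=\Theta(r)$ for all $v\in SM$ and all small $r$.
\end{proposition}

\begin{proof}
Since $\phi_2$ is constant, the metric is Einstein, hence real analytic by \cite{DK}. Therefore, $\Theta_v$ is determined by the numbers $\phi_m$, and the germ $\Theta=\Theta_v$ does not depend on $v$. It is even, because $\Theta_{-v}(r)=\Theta_v(-r)$. By \eqref{eq:radial}, $M$ is locally harmonic.

Put $\theta(r)=r^{n-1}\Theta(r)$. Along a short geodesic, let $A(t,s)$ be the solution of the matrix Jacobi equation in $t$ with $A(s,s)=0$ and $\partial_tA(s,s)=\Id$. Then $\det A(t,s)=\theta(t-s)$ for small $t$ and $s$. We can write $A(t,s)=J(t)C(s)$, where the columns of the $(n-1)\times(2n-2)$ matrix $J$ form a basis of the normal Jacobi fields. By the Cauchy--Binet formula, the functions $t\mapsto\theta(t-s)$ lie in the span of the maximal minors of $J$. Differentiating with respect to $s$, we see that all derivatives of $\theta$ lie in this finite-dimensional space. So $\theta$ solves a linear differential equation with constant coefficients, and extends to an entire function of exponential type. The same follows for $\Theta=\theta/r^{n-1}$.
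\end{proof}

\section{Radial biharmonic functions\label{sec:radial}}

\begin{definition}
A radial biharmonic function of $M$ is the germ at $0$ of a smooth function $F\colon(0,\varepsilon)\to\mathbb R$ such that for every $p\in M$, we have $\Delta^2(F\circ r_p)=0$ in a punctured neighborhood of $p$. The linear space of these germs is denoted by $\mathcal B(M)$.
\end{definition}

The space $\mathcal B(M)$ contains the constants. Applying \eqref{eq:radial} twice, we see that for $F\in\mathcal B(M)$, the derivative $u=F'$ solves
\begin{equation}\label{eq:ode}
u'''+2Hu''+(H^2+2\partial_rH)u'+(\Delta H)u=0
\end{equation}
along every geodesic starting from $p$. In the Euclidean space, this is an Euler equation with indicial polynomial $(e-1)(e+n-3)(e+n-1)$, whose roots are distinct. In general, the substitution $r=\exp(-t)$ turns \eqref{eq:ode} into an exponentially small perturbation of an equation with constant coefficients. By Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CL}, it has a basis of solutions $u_e$, $e\in\{1,3-n,1-n\}$, such that
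\begin{equation}\label{eq:exponent}
r^{-e}u_e\to1,\qquad r^{1-e}u_e'\to e,\qquad r^{2-e}u_e''\to e(e-1)\qquad\text{as }r\to0 .
\end{equation}
Consequently, if $F\in\mathcal B(M)$ is not constant, then a multiple of $F'$ satisfies \eqref{eq:exponent} for a unique $e\in\{1,3-n,1-n\}$. We call $e$ the exponent of $F$. For example, the exponent of $r^{2-n}$ is $1-n$.

\begin{lemma}\label{lem:step}
Let $m\geq2$, and suppose that $\phi_j$ is constant on $SM$ for all $j<m$. If $\mathcal B(M)$ has an element of exponent $e$, then the function $\Delta_S\phi_m+\kappa(e,m)\phi_m$ is constant on $SM$, where
\[
\kappa(e,m)=2e(e+m+n-3)+(m-2)(m+n-2).
\]
\end{lemma}

\begin{proof}
Write $H=H_0+\psi/r$, where $H_0=\big(n-1+\sum_{j<m}\phi_jr^j\big)/r$. The function $\psi$ is smooth near $p$, and its leading Taylor term is $\phi_m(v)r^m$. In normal coordinates, $\Delta$ differs from the Euclidean Laplacian by an operator of the form $O(r^2)\partial^2+O(r)\partial$. Using also $\Delta H_0=H_0''+HH_0'$, we get
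\begin{align*}
H&=H_0+\phi_mr^{m-1}+O(r^m),\\
H^2+2\partial_rH&=H_0^2+2H_0'+2(m+n-2)\phi_mr^{m-2}+O(r^{m-1}),\\
\Delta H&=H_0''+H_0H_0'+\big(\Delta_S+(m-1)(m+n-3)-(n-1)\big)\phi_m\,r^{m-3}+O(r^{m-2}).
\end{align*}
Normalize the given element $F$ so that $u=F'$ satisfies \eqref{eq:exponent}. Then \eqref{eq:ode} takes the form
\[
E(r)+r^{e+m-3}\big((\Delta_S\phi_m+\kappa(e,m)\phi_m)(v)+o(1)\big)=0,
\]
where $E$ is built from $u$ and $H_0$, so it does not depend on $v\in SM$. Subtract the equations belonging to two unit vectors, divide by $r^{e+m-3}$, and let $r$ tend to $0$.
\end{proof}

\begin{proposition}\label{prop:newton}
Suppose that $\mathcal B(M)$ has an element of exponent $1-n$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $n$ is odd, then $\phi_m$ is constant on $SM$ for every $m$.
\item If $n$ is even, then $\phi_m$ is constant on $SM$ for $m<n$, and $\phi_n$ is constant on each sphere $S_pM$.
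\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:step} inductively, noting that $\kappa(1-n,m)=(m-2)(m-n)$. If $m\in\{2,n\}$, then $\Delta_S\phi_m$ is constant. Its mean value is $0$, so $\phi_m$ is constant on each sphere. For $m=2$, Schur's lemma shows that $\phi_2$ is constant on $SM$, which starts the induction.

Let $m>2$. The restriction of $\phi_m$ to $S_pM$ is a sum of spherical harmonics of degrees $l\leq m$ with $m-l$ even. On harmonics of degree $l$, the operator $\Delta_S+\kappa(1-n,m)$ acts by
\[
(m-2)(m-n)-l(l+n-2)=(m-l-n)(m+l-2).
\]
This is not zero if $n$ is odd or $m<n$. In these cases, the components of $\phi_m$ with $l>0$ vanish, and the component with $l=0$ does not depend on $p$.
\end{proof}

\begin{theorem}\label{thm:harmonic}
The manifold $M$ is locally harmonic if and only if $\dim\mathcal B(M)\geq3$. If $n$ is odd, then this is also equivalent to the existence of an element of $\mathcal B(M)$ of exponent $1-n$.
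\end{theorem}

\begin{proof}
On a locally harmonic manifold, $H$ is a function of $r$ alone, the same for all centers (see \cite{RWW}). So $F\in\mathcal B(M)$ whenever $F'$ solves \eqref{eq:ode}. Thus, $\dim\mathcal B(M)=4$ and all three exponents occur. The converse in the second assertion follows from Propositions \ref{prop:newton} and \ref{prop:entire}.

Assume that $\dim\mathcal B(M)\geq3$. Cancelling the leading terms if necessary, we find two elements with different exponents $e_1,e_2$. By Proposition \ref{prop:entire}, it suffices to show that every $\phi_m$ is constant. Otherwise, take the least $m$ for which this fails. Lemma \ref{lem:step} gives
\[
0=\kappa(e_1,m)-\kappa(e_2,m)=2(e_1-e_2)(e_1+e_2+m+n-3).
\]
For the pairs $\{1,3-n\}$, $\{1,1-n\}$ and $\{3-n,1-n\}$, the last factor is $m+1$, $m-1$ and $m-n+1$, respectively. Hence $m=n-1$ and one of the exponents is $1-n$. This contradicts Proposition \ref{prop:newton}.
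\end{proof}

\begin{rem}
The bound $3$ cannot be lowered. On a $3$-dimensional space of constant curvature $k$, we have $\Delta F=s^{-1}\big((sF)''+ksF\big)$, where $s''+ks=0$, $s(0)=0$ and $s'(0)=1$. It follows that $\Delta r^2=2+4rs'/s$ and $\Delta^2r^2=-8k$. The squared distance is additive on products, so $r^2$ is biharmonic on $S^3\times H^3\times\mathbb R^{n-6}$ for $n\geq 6$, where the first two factors have curvature $\pm1$. This space is not even Einstein. We claim no novelty for the example. The space $S^3\times H^3$ imitates $\mathbb R^6$ in a similar way in the work of H.~R.~Hughes \cite{Hughes} on Brownian motion.
\end{rem}

We shall need one more consequence of biharmonicity. The flux of a harmonic function $w$ through a small sphere about $p$ does not depend on the radius, that is, $\av(\theta_v\partial_rw)$ is constant. By \eqref{eq:radial}, $\Delta r^{2-n}=(2-n)r^{-n}\phi$. Therefore, if $r^{2-n}\in\mathcal B(M)$, then for each $p$ there is a constant $C$ such that
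\begin{equation}\label{eq:flux}
\av\big(\Theta_v\,(r\partial_r\phi-n\phi)\big)=Cr^2 .
\end{equation}

\section{Odd dimensions\label{sec:odd}}

\begin{theorem}\label{thm:odd}
If $n$ is odd and $r^{2-n}\in\mathcal B(M)$, then $M$ is flat.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:newton} and \ref{prop:entire}, the density is given by an even entire function $\Theta$ of exponential type. Put $\theta=r^{n-1}\Theta$ and consider the meromorphic function
\begin{equation}\label{eq:w}
w=r^{-n}\phi=r^{1-n}\Big(\frac{\theta'}{\theta}-\frac{n-1}{r}\Big).
\end{equation}
Equation \eqref{eq:flux} says that $\theta w'=C$ for small $r>0$, hence on the whole complex plane.

Suppose that $\Theta(r_0)=0$ for some $r_0\in\mathbb C$, and set $z=r-r_0$. As $r_0\neq0$, the function $w$ has a simple pole at $r_0$, so $w'$ has a double pole with zero residue. It follows that $C\neq0$ and
\[
\theta=C/w'=\alpha z^2\big(1+\beta z^2+O(z^3)\big)
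\]
for some $\alpha\neq0$ and $\beta$. Integration of $w'=C/\theta$ yields
\[
w=-\frac C\alpha\Big(\frac1z+\mathrm{const}+\beta z+O(z^2)\Big).
\]
On the other hand, substituting $\theta'/\theta=2/z+2\beta z+O(z^2)$ into \eqref{eq:w}, we obtain
\[
w=2r_0^{1-n}\Big(\frac1z-\frac{3(n-1)}{2r_0}+\Big(\beta+\frac{n(n-1)}{r_0^2}\Big)z+O(z^2)\Big).
\]
The two expansions are incompatible, since $n(n-1)\neq0$.

Thus, $\Theta$ has no zeros, and by Hadamard's factorization theorem, it is the exponential of a polynomial of degree at most one. Since $\Theta$ is even and $\Theta(0)=1$, we get $\Theta\equiv1$. Lemma \ref{lem:flat} completes the proof.
\end{proof}

\section{Even dimensions\label{sec:even}}

\begin{theorem}\label{thm:even}
If $n$ is even and $r^{2-n}\in\mathcal B(M)$, then $M$ is Ricci-flat. If $n\geq6$, then $M$ is flat. If $n=4$, then at every point $p$, the function $\tr R_0^2$ is constant on $S_pM$, and
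\begin{equation}\label{eq:68}
\av\phi_6=\av\phi_8=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $n=2k$. By Proposition \ref{prop:newton}, the functions $\phi_m$ with $m<n$ are constant. Those with odd $m$ are odd functions, so they vanish. Put $a_j=\phi_{2j}$ for $1\leq j<k$. The term $\phi_n$ cancels in $r\partial_r\phi-n\phi$, hence
\[
r\partial_r\phi-n\phi=\sum_{j=1}^{k-1}(2j-n)a_jr^{2j}+O(r^{n+1}),\qquad
\Theta_v=\exp\Big(\sum_{j=1}^{k-1}\frac{a_jr^{2j}}{2j}\Big)+O(r^n).
\]
With $s=r^2$, equation \eqref{eq:flux} gives the congruence of power series
\begin{equation}\label{eq:congruence}
\sum_{j=1}^{k-1}(2j-n)a_js^{j-1}\equiv C\exp\Big(-\sum_{j=1}^{k-1}\frac{a_js^j}{2j}\Big)\pmod{s^k}.
\end{equation}
In particular, $C=(2-n)a_1$.

Suppose that $a_1\neq0$. Substitute $s=-t/a_1$ and put $b_j=-a_j(-a_1)^{-j}$. Then $b_1=1$, and \eqref{eq:congruence} becomes
\[
\sum_{j=1}^{k-1}(n-2j)b_jt^{j-1}\equiv(n-2)\exp\Big(\sum_{j=1}^{k-1}\frac{b_jt^j}{2j}\Big)\pmod{t^k}.
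\]
If $b_1,\dots,b_{j-1}$ are positive, then so is the coefficient of $t^{j-1}$ on the right. By induction, $b_1,\dots,b_{k-1}$ are all positive. But then the coefficient of $t^{k-1}$ is positive on the right and zero on the left, a contradiction.

So $a_1=0$, which means that $M$ is Ricci-flat. Then $C=0$, and \eqref{eq:congruence} shows that every $a_j$ vanishes. For $n\geq6$, this includes $a_2=\phi_4$, and $M$ is flat by Lemma \ref{lem:flat}.

For $n=4$, the assertion on $\tr R_0^2$ follows from Proposition \ref{prop:newton} and \eqref{eq:phi4}. Moreover, $\Theta_v=1+O(r^4)$, so \eqref{eq:flux} reads
\[
\av\big(\phi_5r^5+2\phi_6r^6+3\phi_7r^7+4\phi_8r^8\big)=O(r^9).
\]
This implies \eqref{eq:68}.
\end{proof}

\section{Half-flat four-manifolds\label{sec:halfflat}}

Let $M$ be Ricci-flat of dimension $4$. Locally, the bundle of skew-adjoint endomorphisms of $TM$ is the sum of two parallel subbundles $\mathcal E$ and $\mathcal E'$ of rank $3$, corresponding to the self-dual and anti-self-dual forms. They have frames $I_1,I_2,I_3$ and $I_1',I_2',I_3'$ of orthogonal complex structures with $I_1I_2=I_3$ and $I_1'I_2'=I_3'$, which we regard as orthonormal. The curvature tensor has the form
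\begin{equation}\label{eq:curvature}
R(X,Y)=\sum_{\alpha,\beta}W_{\alpha\beta}\langle X,I_\alpha Y\rangle I_\beta+\sum_{\alpha,\beta}W'_{\alpha\beta}\langle X,I'_\alpha Y\rangle I'_\beta,
\end{equation}
where $W$ and $W'$ are trace-free symmetric endomorphisms of $\mathcal E$ and $\mathcal E'$, see \cite[Ch.~1, Sec.~H]{Besse}. We call $M$ half-flat if one of them vanishes identically. The following observation is well known, cf.\ K.~Sekigawa and L.~Vanhecke \cite{SV}.

\begin{lemma}\label{lem:halfflat}
If $\tr R_0^2$ is constant on $S_pM$, then $W=0$ or $W'=0$ at $p$.
\end{lemma}

\begin{proof}
In the basis $I_\alpha v$ of $v^\perp$, we have $R_0=W+O_vW'O_v^{-1}$, where $O_v$ is the transition matrix between the bases $I'_\alpha v$ and $I_\alpha v$. Up to sign, $O_v$ runs over all of $\mathrm{SO}(3)$. So $\tr(WOW'O^{-1})$ is a constant function of $O\in\mathrm{SO}(3)$, and its mean value is $0$. The claim follows, since $\mathrm{SO}(3)$ acts irreducibly on trace-free symmetric matrices.
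\end{proof}

In the rest of this section, we assume that $W'\equiv0$. Latin indices refer to an orthonormal basis $e_1,\dots,e_4$ of the tangent space. Let $\Omega_{ij}$ be the curvature of $\mathcal E$, that is, $\Omega_{ij}I=[R(e_i,e_j),I]$, and define
\[
\mu=\tr W^2,\qquad \nu=\tr W^3,\qquad N=\sum_i\tr\big((\nabla_iW)^2\big),\qquad Q=\sum_i\tr\big(W(\nabla_iW)^2\big).
\]
As $W$ is a trace-free $3\times3$ matrix, $\tr W^4=\mu^2/2$. The first formula below is the standard Weitzenb\"ock formula for the Weyl tensor, cf.\ A.~Derdzi\'nski \cite{Derdzinski}. We include its proof because the constants matter.

\begin{lemma}\label{lem:identities}
The following identities hold.
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\Delta W=4\mu\,\Id-12W^2$. Consequently, $\Delta\mu=2N-24\nu$ and $\Delta\nu=6Q-6\mu^2$.
\item $\sum_{i,j}\tr\big([\Omega_{ij},W]^2\big)=16\mu^2$.
\item $\sum_{i,j}\tr\big([\Omega_{ij},\nabla_iW]\,\nabla_jW\big)=-8Q$.
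\end{enumerate}
\end{lemma}

\begin{proof}
Choose the frame so that $W=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$ at the given point. Each formula below remains valid after a cyclic permutation of the indices $1,2,3$. By \eqref{eq:curvature},
\[
\Omega_{ij}=2\sum_\alpha\lambda_\alpha\langle e_i,I_\alpha e_j\rangle L_\alpha,\qquad\text{where }L_1I_1=0,\quad L_1I_2=I_3,\quad L_1I_3=-I_2 .
\]
Put $d_1=\lambda_1(\lambda_2-\lambda_3)$. The symmetric matrix $[\Omega_{ij},W]=\nabla^2_{ij}W-\nabla^2_{ji}W$ has zero diagonal, and
\begin{equation}\label{eq:commutator}
[\Omega_{ij},W]_{23}=2d_1\langle e_i,I_1e_j\rangle .
\end{equation}
Since $\sum_\alpha d_\alpha^2=\mu^2/2$, this proves (ii).

Consider the tangent vectors $G_{\alpha\beta}=\sum_i(\nabla_iW)_{\alpha\beta}\,e_i$. The curvature tensor of a Ricci-flat metric is divergence-free, which means that
\begin{equation}\label{eq:bianchi}
\sum_\alpha I_\alpha G_{\alpha\beta}=0\qquad(\beta=1,2,3).
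\end{equation}
Define endomorphisms $K_{\alpha\beta}$ of the tangent space by $\langle K_{\alpha\beta}e_i,e_j\rangle=(\nabla^2_{ij}W)_{\alpha\beta}$. Differentiating \eqref{eq:bianchi}, we get $\sum_\alpha I_\alpha K_{\alpha\beta}=0$. The orthogonal projection onto the span of $\Id,I_1,I_2,I_3$ commutes with left multiplication by $I_\alpha$. By \eqref{eq:commutator}, it maps $K_{11}$ to $\frac14(\Delta W)_{11}\Id$ and $K_{23}$ to $\frac14(\Delta W)_{23}\Id-d_1I_1$. For $\beta=1$, this yields
\[
\tfrac14\sum_\alpha(\Delta W)_{\alpha1}I_\alpha+(d_2-d_3)I_1=0.
\]
Hence $\Delta W$ is diagonal and $(\Delta W)_{11}=4(d_3-d_2)=4\mu-12\lambda_1^2$. This proves (i).

To prove (iii), put $x_1=I_1G_{23}$. Equation \eqref{eq:bianchi} gives $G_{11}=x_3-x_2$, and therefore
\[
Q=\sum_{\alpha,\beta}\lambda_\alpha\|G_{\alpha\beta}\|^2=\sum_{\mathrm{cyc}}\lambda_1\big(\|x_3-x_2\|^2-\|x_1\|^2\big)=-2\sum_{\mathrm{cyc}}\lambda_1\big(\|x_1\|^2+\langle x_2,x_3\rangle\big).
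\]
The entries of the vector-valued symmetric matrix $[L_1,G]$ in the positions $11,22,33,23,12,13$ are $0$, $-2G_{23}$, $2G_{23}$, $G_{22}-G_{33}$, $-G_{13}$, $G_{12}$. Thus, the left side of (iii) equals
\[
2\sum_{\alpha,\beta,\gamma}\lambda_\alpha\big\langle[L_\alpha,G]_{\beta\gamma},I_\alpha G_{\beta\gamma}\big\rangle
=8\sum_{\mathrm{cyc}}\lambda_1\big(\langle x_1,2x_1-x_2-x_3\rangle+\langle x_2,x_3\rangle\big)=-8Q.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:averages}
On a half-flat manifold, the non-negative function $Y=\av\tr R_2^2$ and the functions above satisfy
\begin{align}
-7\av\phi_6&=\tfrac1{64}N-\tfrac5{27}\nu,\label{eq:av6}\\
-9\av\phi_8&=\tfrac1{25}Y-\tfrac1{16}Q+\tfrac7{300}\mu^2,\label{eq:av8}\\
\tfrac1{192}\Delta^2\mu&=Y-\tfrac{19}{12}Q+\tfrac7{12}\mu^2.\label{eq:avmu}
\end{align}
\end{proposition}

\begin{proof}
If the frame $I_\alpha$ is parallel along a geodesic $\gamma$, then so is the normal frame $I_\alpha\gamma'$, and in this frame the Jacobi operator has the matrix $W$. Hence $R_j=\frac1{j!}\nabla^j_{v,\dots,v}W$. We use the moments
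\[
\av(v_iv_j)=\tfrac14\delta_{ij},\qquad \av(v_iv_jv_kv_l)=\tfrac1{24}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}).
\]
The first formula gives $\av R_2=\frac18\Delta W$, and by Lemma \ref{lem:identities} (i),
\[
\av\tr(R_0R_2)=-\tfrac32\nu,\quad \av\tr(R_0^2R_2)=-\tfrac14\mu^2,\quad \av\tr R_1^2=\tfrac14N,\quad \av\tr(R_0R_1^2)=\tfrac14Q .
\]
Since $\Ric=0$ and $\Omega$ is divergence-free, the Ricci identity yields
\[
T_j:=\sum_i\big(\nabla^3_{jii}+\nabla^3_{iji}+\nabla^3_{iij}\big)W=3\nabla_j\Delta W+3\sum_i[\Omega_{ij},\nabla_iW],
\]
\[
\sum_j\nabla_jT_j=3\Delta^2W-\tfrac32\sum_{i,j}\big[\Omega_{ij},[\Omega_{ij},W]\big].
\]
By Lemma \ref{lem:identities} (i), we have $\sum_j\tr(\nabla_jW\,\nabla_j\Delta W)=-24Q$ and $\tr(W\Delta^2W)=48\mu^2-24Q$. Together with parts (ii) and (iii), this gives
\begin{align*}
\av\tr(R_1R_3)&=\tfrac1{144}\sum_j\tr(\nabla_jW\,T_j)=\tfrac1{144}(-72Q-24Q)=-\tfrac23Q,\\
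\av\tr(R_0R_4)&=\tfrac1{576}\sum_j\tr(W\,\nabla_jT_j)=\tfrac1{576}(144\mu^2-72Q+24\mu^2)=\tfrac7{24}\mu^2-\tfrac18Q .
\end{align*}
Substituting these mean values into \eqref{eq:phi6} and \eqref{eq:phi8}, we obtain \eqref{eq:av6} and \eqref{eq:av8}.

The coefficient of $t^4$ in $\mu(\gamma(t))$ is $\frac1{24}\nabla^4_{v,v,v,v}\mu=\tr(2R_0R_4+2R_1R_3+R_2^2)$. On a Ricci-flat manifold, each of the three complete contractions of $\nabla^4\mu$ equals $\Delta^2\mu$. Taking mean values, we get \eqref{eq:avmu}.
\end{proof}

\section{Dimension four\label{sec:four}}

\begin{theorem}\label{thm:four}
If $n=4$ and $r^{-2}\in\mathcal B(M)$, then $M$ is flat.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:even} and Lemma \ref{lem:halfflat}, $M$ is Ricci-flat, and at each point $W$ or $W'$ vanishes. Suppose that $M$ is not flat. Interchanging $\mathcal E$ and $\mathcal E'$ if necessary, we find a non-empty open set on which $\mu>0$, and hence $W'\equiv0$. We work on this set.

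Equations \eqref{eq:68} and \eqref{eq:av6} give $N=\frac{320}{27}\nu$. By Lemma \ref{lem:identities} (i),
\[
\Delta\mu=-\tfrac8{27}\nu,\qquad \Delta^2\mu=\tfrac{16}9(\mu^2-Q).
\]
Thus, \eqref{eq:avmu} becomes
\[
432\,Y=680\,Q-248\,\mu^2 .
\]
On the other hand, \eqref{eq:68} and \eqref{eq:av8} give
\[
432\,Y=675\,Q-252\,\mu^2 .
\]
It follows that $Q=-\frac45\mu^2$ and $Y=-\frac{11}6\mu^2<0$. This contradicts $Y\geq0$.
\end{proof}

Theorems \ref{thm:odd}, \ref{thm:even} and \ref{thm:four}, applied to each component of $M$, prove Theorem \ref{thm:main}.

\begin{rem}
The positive definiteness of the metric is essential. There are non-flat indefinite metrics with $\Theta\equiv1$, called simply harmonic in \cite{RWW}, and for them $r^{2-n}$ is even harmonic.
\end{rem}

\section{Biharmonic powers of the distance\label{sec:powers}}

The power $r^{4-n}$ can be handled by the first terms of the expansion, in the manner of \cite{Caddeo} and \cite{Schimming}. We include this short argument to obtain a complete list.

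\begin{corollary}
Let $a\in\mathbb R\setminus\{0,2\}$. Then $r^a\in\mathcal B(M)$ if and only if one of the following holds:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $M$ is flat and $a\in\{2-n,4-n\}$;
\item $n=3$, $a=1$, and $M$ has constant curvature.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), $r^a$ is clearly biharmonic. In case (ii), with the notation of the remark after Theorem \ref{thm:harmonic}, the function $\Delta r=2s'/s$ is harmonic.

Conversely, let $r^a\in\mathcal B(M)$. Its exponent is $a-1$, so $a\in\{2-n,4-n\}$. The first value is covered by Theorem \ref{thm:main}. For $a=4-n$, Lemma \ref{lem:step} shows that $\Delta_S\phi_2+4(3-n)\phi_2$ is constant. Therefore, the trace-free part of the Ricci tensor vanishes and $M$ is Einstein. If $n=3$, then $M$ has constant curvature.

As $a\neq0$, it remains to consider $n\geq5$. The function $\Delta r^{4-n}=(4-n)r^{2-n}(2+\phi)$ has constant flux, so
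\[
\av\Big(\Theta_v\big((2-n)(2+\phi)+r\partial_r\phi\big)\Big)
\]
does not depend on $r$. Here the coefficient of $r^2$ is $2(3-n)\phi_2$, hence $M$ is Ricci-flat. The coefficient of $r^4$ is then $(7-\frac32n)\av\phi_4$. Thus, $\av\phi_4=0$, and $M$ is flat by \eqref{eq:phi4}.
\end{proof}

\end{document}
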